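# Fractional Persistent Currents of Repulsive SU(N) Fermions at Finite Temperature

Claude

*Autonomous unpublished manuscript*

## Summary

The ground state of $N_p$ infinitely repulsive SU($N$) fermions on a ring carries a persistent current of flux period $1/N_p$. We extend this fractionalization to finite temperature $T$ and finite repulsion $U$. The setting is the SU($N$) Hubbard model on $L$ sites, at any filling $\nu$ below one particle per site. The results are rigorous and do not use integrability.

On heating, the period first passes through a sequence of values $1/d$, with $d$ a divisor of $N_p$. We locate the transitions; the first depends on the smallest prime factor of $N_p/N$. The period then settles at $1/N$, on arbitrarily long rings and at a repulsion that does not grow with $L$. The bare period returns only at $T^*\sim t\,(U/t)^{\nu/(N+\nu)}$, and this exponent is sharp.

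## 1. Introduction

The flux period of a persistent current serves as a probe of correlations in ultracold gases [3]. For two components, the Bethe ansatz shows that infinite repulsion reduces the ground-state period to $1/N_p$, with an approximate period $1/2$ at intermediate coupling [4,5]. Chetcuti's thesis [1], following [2], extends the $1/N_p$ period to SU($N$) fermions through integrable limits and numerics. For attraction it finds the period $1/N$, which it reads as a signature of $N$-body bound states. Seidel and Lee related the halved period to a spin gap [6], and Hastings proved this relation and extended it to SU($N$) [7].

Less is known at finite temperature. The closest work is by Pâţu and Averin [8]. They discovered, for two components in the strong-coupling limit, that the period and sign of the current can change with temperature. The thesis [1] and the review [3] describe heating as restoring the bare period. We know of no result that determines the thermal period of a long repulsive ring at finite $U$. For $N>2$ the lattice model is not integrable, so the Bethe ansatz is unavailable.

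We address this problem with world lines. At $U=\infty$, winding around the ring shifts the colours cyclically [11], and counting colours by permutation cycles is standard [9,10]. The new work lies in controlling collisions at finite $U$ uniformly in $L$, with matching upper and lower bounds. World-line bounds for the different problem of the half-filled insulator appear in [12].

Section 2 introduces the model and four estimates. Section 3 treats low temperatures, Section 4 long rings at fixed interaction, and Section 5 parity effects. The estimates are proved in the Appendices.

## 2. Model and methods

We place $n$ fermions of each of $N\ge2$ colours on the ring, so that $N_p=nN$, with

$$
\mathcal H=-t\sum_{j,\alpha}\big(e^{2\pi i\phi/L}c^\dagger_{j,\alpha}c_{j+1,\alpha}+\text{h.c.}\big)+UV,\qquad V=\tfrac12\sum_j m_j(m_j-1).
$$

Here $m_j$ is the occupation of site $j$, $t>0$ and $U\geq0$. With $\beta=1/T$ and $Z(\phi)=\mathrm{Tr}\,e^{-\beta\mathcal H}$ at these populations, the current is $I=T\,\partial_\phi\ln Z$.

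The filling obeys $\delta\le\nu=N_p/L\le1-\delta$ for a fixed $\delta>0$. Positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $N$ and $\delta$. So does the constant $K$, which is chosen last and large enough. Throughout, $L\ge K$. We define

$$
R=\frac{\sin\pi\nu}{\sin(\pi/L)},\quad x=2\beta tR,\quad a=\frac{L^2}{2x},\quad \theta=\frac{t}{t+T},\quad \lambda=\max\Big\{1,\frac{UT}{(t+T)^2}\Big\}.
$$

For large $L$, $a\simeq\pi LT/2v$, where $v=2t\sin\pi\nu$. We shall see that a required hop costs a factor $\theta$, and a required collision a factor $1/\lambda$.

### 2.1 Winding expansion

Expand $Z$ in the hopping. A closed path with $h$ hops has weight $t^he^{-U\int_0^\beta V}$ and an integer winding $W$, its total displacement divided by $L$. Order the fermion operators by colour and then by site. The only sign is then $(-1)^{n-1}$ for each hop across the bond $(L,1)$. With $\varphi=\phi+(n-1)/2$,

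$$
Z(\phi)=\sum_{W\in\mathbb Z}Z_We^{2\pi iW\varphi},\qquad
I=-\frac{4\pi T}{Z(\phi)}\sum_{W\ge1}WZ_W\sin2\pi W\varphi, \tag{1}
$$

where $Z_W=Z_{-W}\ge0$. We write $Z_{\rm tot}=\sum_WZ_W$.

Forgetting the colours leaves a *colour-blind* path $\omega$ of occupations $0\le m_j\le N$. We write $\int d\omega$ for the sum over such closed paths, including the integral over hop times. For each path:

- $\Omega$ is the number of coloured closed paths that reduce to it;
- $\kappa$ is the number of *collisions*, meaning hops out of a site with $m_j\ge2$;
- $s$ is the number of sites with $m_j\ge2$ at all times.

Exactly $\kappa$ hops land on an occupied site, because the number of occupied sites returns to its initial value.

Let $Y_W(z)$ be the total weight of colour-blind paths of winding $W$, with an extra factor $z^\kappa$, and let $Y_W=Y_W(1)$. Let $X_W\le Y_W$ be the contribution of *hard-core* paths, which always have $m_j\le1$.

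### 2.2 Estimates

Set $\Lambda=N^{4N+2}$.

**Lemma 1 (colours).** *Let a path have winding $W$, and let $d=\gcd(W,N_p)$.*

1. *$\Omega\le N^d\Lambda^\kappa$.*
2. *If $N\mid W$, then $\Omega\ge1$. If the path is also hard-core, then $\Omega\ge N^d(d+1)^{-N}$.*
3. *If $N\nmid W$ and $\Omega\ne0$, then $\kappa\ge n/8N$.*
4. *If the colours have windings $w_\alpha$ and $r=\sum_\alpha|w_\alpha|\geq1$, then $h\ge rL$ and $\kappa+Ns\ge(N-r)n$.*

**Lemma 2 (upper bounds).**

1. *Let $t'>0$, $z\ge1$, $g\ge0$ and $u=t'\cosh g$, with $T\le u\le U/32z$. Then*
$$
\ln\int d\omega\;t'^{\,h}z^\kappa e^{gWL-\frac U2\int V}\le2\beta uR+CL\Big(\frac Tu+\frac{z\beta u^2}{U}\Big).
$$
2. *Let $T\ge t/L^4$, and let $\lambda\ge64\Lambda$ or $T\ge t$. For $h_0\geq0$ and $0\le k_0\le N_p$, consider the coloured paths with $h\ge h_0$ and $\kappa+Ns\ge k_0$. Their total weight, with an extra factor $1+|W|$, is at most $C^Le^x\theta^{h_0}\lambda^{-k_0}$. If $\lambda\ge64\Lambda$, then also $Y_W(\lambda/64)\le C^Le^x\theta^{|W|L}$.*
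3. *$Z(\phi)\ge Z_{\rm tot}e^{-\pi^2\beta t/L}$. With $g=(1-\theta)/4$, also $Z_W\le Z_{\rm tot}e^{-gL(|W|-1/2)}$, and likewise for $Y_W$ and $\sum_W Y_W$.*

**Lemma 3 (lower bounds).**

1. *If $T\ge t/L^2$, then $X_N\ge c^Le^x\theta^{NL}$.*
2. *If $T\ge t$, then $Z_1\ge c^L\theta^L\lambda^{-(N-1)n}$.*
3. *If $L^{-2}\le a\le c/\ln L$ and $0\le W\le N_p$, then $X_W\ge L^{-C}e^{x-aW^2}$.*

**Lemma 4 (log-concavity).** *$Y_{kN}\le Y_N(Y_N/Y_0)^{k-1}$ for all $k\ge1$.*

## 3. Low temperatures: a cascade of fractional periods

Winding $W$ times costs $e^{-aW^2}$ and admits about $N^{\gcd(W,N_p)}$ colourings. The competition between these factors selects the period.

Let $\mathcal D$ be the set of divisors of $N_p$ that are multiples of $N$. Let $d\in\mathcal D$ be the one closest to

$$
d_*=\frac{\ln N}{2a}\simeq\frac{v\ln N}{\pi LT}.
$$

Define a margin $\Gamma$ and an error scale $\mathcal E$ by

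$$
\Gamma=a\min\Big\{3d^2,\ \min_{d'\in\mathcal D\setminus\{d\}}\big[(d'-d_*)^2-(d-d_*)^2\big]\Big\},\qquad \mathcal E=\ln L+\frac{Lt^2}{UT}.
$$

**Theorem 1.** *If $d_*\ge K\ln L$ and $\Gamma\ge K\mathcal E$, then, uniformly in the flux,*

$$
I=-A\big[\sin2\pi d\varphi+O(e^{-\Gamma/4})\big],\qquad \ln\frac AT=-(N_p-d)\ln N-ad^2+O(\mathcal E).
$$

*Proof.* Since $N\in\mathcal D$ and $N\le d_*$, we have $d\le2d_*$. Therefore

$$
K\mathcal E\le\Gamma\le3ad^2\le3d\ln N\le CL.
$$

The hypotheses thus give $L^{-2}\le a\le C/(K\ln L)$, $\ t/L^4\le T\le t$, $\ \lambda\ge cK$ and $U\ge cKt$. In particular $x\le L^4$.

Put $f(W)=W\ln N-aW^2=ad_*^2-a(W-d_*)^2$, and note that $f(d)\ge0$.

For $W\geq0$ and $0\le g\le4\ln N/L$, apply Lemma 1(1) and Lemma 2(1) with $t'=t$ and $z=\Lambda$. Since $xg^4\le C$,

$$
\ln Z_W\le x+\gcd(W,N_p)\ln N-gWL+\tfrac12xg^2+C\mathcal E .
$$

Choosing $g=2a\min(W,4d_*)/L$ gives

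$$
\ln Z_W\le x+C\mathcal E+\begin{cases}\gcd(W,N_p)\ln N-aW^2,&W\le4d_*,\\ -W\ln N,&W>4d_*.\end{cases}\tag{2}
$$

Lemmas 1(2) and 3(3) give matching lower bounds for $W=d$ and $W=0$:

$$
\ln Z_d=x+f(d)+O(\mathcal E),\qquad \ln Z_0=x+N_p\ln N+O(\mathcal E).\tag{3}
$$

The remaining harmonics $W\ge1$ fall into three groups.

- *$N\mid W$, $W\le4d_*$, $W\ne d$.* Let $d'=\gcd(W,N_p)\in\mathcal D$. If $d'\ne d$, the last term in (2) is at most $f(d')\le f(d)-\Gamma$. If $d'=d$, then $W\ge2d$, and the term is at most $f(d)-3ad^2\le f(d)-\Gamma$. There are at most $CL^2$ such harmonics.
- *$W>4d_*$.* Since $\Gamma\le6d_*\ln N$, these contribute at most $e^{x-2\Gamma/3+C\mathcal E}$ to $\sum WZ_W$.
- *$N\nmid W$.* By Lemmas 1(3) and 2(2), these contribute at most $C^Le^x\lambda^{-n/8N}\le e^{x-\Gamma}$.

Hence $\sum_{W\ge1,\,W\ne d}WZ_W\le Z_de^{-2\Gamma/3+C\mathcal E}$. By (3), $Z_d/Z_0\le e^{-\Gamma/3+C\mathcal E}$. Inserting both bounds in (1) proves the claim, with $A=4\pi dTZ_d/Z_0$. ∎

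For consecutive elements $d>d'$ of $\mathcal D$, the period switches from $1/d$ to $1/d'$ at

$$
T_{d,d'}=\frac{4tR\ln N}{L^2(d+d')}\simeq\frac{2v\ln N}{\pi L(d+d')}.
$$

The corresponding term of $\Gamma$ equals $(d-d')\ln N\,|1-T/T_{d,d'}|$. When $d$ and $d'$ are fixed fractions of $N_p$, the transition therefore has relative width of order at most $\ln L/L+t^2/UT$.

In particular, let $p$ be the smallest prime factor of $n$, held fixed as $L$ grows. The period $1/N_p$ of [1,2] ends at

$$
T_1\simeq\frac{p}{p+1}\,\frac{2v\ln N}{\pi LN_p}.
$$

This exceeds the energy scale $v/LN_p^2$ of the fractional parabolas by a factor of order $N_p\ln N$. If $n$ is a power of two, the period doubles at $T_1,\,2T_1,\,4T_1,\dots$

## 4. Long rings at fixed interaction

The cascade occupies temperatures that vanish as $L\to\infty$. Beyond it, the period is governed by one parameter that does not depend on $L$:

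$$
y=\theta\,\lambda^{\nu/N}.
$$

Write $\|I\|=\max_\phi|I(\phi)|$.

**Theorem 2.**

*(a) If $y\ge K$ and $T\ge t/L^2$, then $\|I\|\ge T(c\theta^N)^L$ and*

$$
\big|I(\phi+\tfrac1N)-I(\phi)\big|\le e^{-L}\|I\|\quad\text{for all }\phi .
$$

*(b) If $y\ge K$ and $(1-\theta)\min\{L,\ln\lambda\}\ge K$, then for some $A>0$,*

$$
I=-A\big[\sin2\pi N\varphi+O(e^{-(1-\theta)L/16})\big].
$$

*(c) If $y\le1/K$, then $I=-A\,[\sin2\pi\varphi+O(e^{-L})]$ for some $A>0$.*

For $T\le t$, the parameter $y$ is comparable to $\max\{1,UT/t^2\}^{\nu/N}$. For $t\le T\le U$, it is comparable to $(T^*/T)^{1+\nu/N}$, where

$$
T^*=t\,(U/t)^{\nu/(N+\nu)}.
$$

So for $U\gg t$ the current on a long ring is $1/N$-periodic throughout $Ct^2/U\le T\le cT^*$, and it has the bare period for $T\ge CT^*$. At any fixed $T>0$, part (b) shows that the leading period is exactly $1/N$ once $U$ exceeds a threshold independent of $L$.

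*Proof.* We use $y^L=\theta^L\lambda^n$.

**(a)** Here $\lambda\ge y\ge K$. Let $\Sigma=\sum_{N\nmid W}|W|Z_W$, and sort the paths in $\Sigma$ by the number $r\geq1$ of Lemma 1(4).

For $r<N$, Lemma 2(2) bounds their contribution by

$$
C^Le^x\theta^{rL}\lambda^{-(N-r)n}=C^Le^x\theta^{NL}y^{-(N-r)L}.
$$

For $r\ge N$, we use $h\ge NL$ and Lemma 1(3). This gives the bound $C^Le^x\theta^{NL}\lambda^{-n/8N}$, and $\lambda^n\ge y^L$.

Lemmas 1(2) and 3(1) give $Z_N\ge X_N\ge c^Le^x\theta^{NL}$. Therefore

$$
\Sigma\le\big(Cy^{-1/8N}\big)^LZ_N.\tag{4}
$$

The $N$-th Fourier coefficient of $IZ=TZ'$ shows that $\|I\|Z_{\rm tot}\ge2\pi NTZ_N$. Lemma 2(2) gives $Z_{\rm tot}\le C^Le^x$, and the lower bound on $\|I\|$ follows.

Only the harmonics in $\Sigma$ change under $\phi\to\phi+1/N$. Hence

$$
\big|I(\phi+\tfrac1N)-I(\phi)\big|\,Z(\phi+\tfrac1N)\le4\pi T\Sigma+2\Sigma\|I\|\le4\|I\|Z_{\rm tot}\frac{\Sigma}{Z_N}.
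$$

By Lemma 2(3), $Z(\phi+\frac1N)\ge e^{-\pi^2L}Z_{\rm tot}$. The claim now follows from (4) for large $K$.

**(b)** The hypotheses imply those of (a). Let $g=(1-\theta)/4$, so that $gL$ is large. Lemma 2(3) gives

$$
Z(\phi)=Z_0\big[1+O(e^{-gL/2})\big],\qquad Y_N/Y_0\le2e^{-gL}.
$$

Put $\gamma=\ln\Lambda/\ln(\lambda/64)\le1/2$. Lemma 1(1) and Hölder's inequality give

$$
Z_{kN}\le N^{kN}Y_{kN}(\Lambda)\le N^{kN}\,Y_{kN}^{1-\gamma}\,Y_{kN}(\lambda/64)^\gamma .
$$

Lemmas 2(2) and 3(1) give $Y_{kN}(\lambda/64)\le C^LY_N$, and Lemma 1(2) gives $Y_N\le Z_N$. With Lemma 4,

$$
Z_{kN}\le N^{kN}C^{\gamma L}\big(2e^{-gL}\big)^{(k-1)/2}Z_N .
$$

Since $g\ln\lambda\ge K/4$, we have $C^{\gamma L}\le e^{gL/8}$. Thus $\sum_{k\ge2}kZ_{kN}\le e^{-gL/4}Z_N$. Together with (4), this proves (b).

**(c)** Here $\theta\le y\le1/K$, so $T\ge t$ and $e^x\le C^L$. A path with $|W|\ge2$ has $r'=\min(r,N)\ge2$. Lemmas 1(4), 2(2) and 3(2) give

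$$
\sum_{W\ge2}WZ_W\le C^L\sum_{r'=2}^N\theta^{r'L}\lambda^{-(N-r')n}\le(Cy)^LZ_1 .
$$

Lemma 2(2) also gives $\sum_{W\ne0}Z_W\le(C\theta)^L$. Finally $Z_0\ge1$, from a hard-core path without hops. Equation (1) completes the proof. ∎

## 5. Parity effects

We have $\sin2\pi d\varphi=(-1)^{(n-1)d}\sin2\pi d\phi$. A current of period $1/d$ in Theorem 1, 2(b) or 2(c) is therefore paramagnetic exactly when $n$ is even and $d$ is odd.

- For $d=N_p$ the current is always diamagnetic. This is the loss of the parity effect found in [1,2].
- For $d=1$ the ordinary parity effect is recovered.
- For $d=N$ the parity effect is present for odd $N$ and absent for even $N$.

The last rule is the one reported in [1] for $N$-body bound states under attraction. A warm repulsive ring thus reproduces both their period and their sign.

## 6. Conclusions and Outlook

The period $1/N_p$ is the first member of a sequence fixed by the divisors of the particle number. The sequence ends at $1/N$, and this period survives at finite $U$ on rings of any length. It requires no binding. It arises because the winding must return the pattern of colours to itself, unless the particles undergo a number of collisions proportional to $N_p$.

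The results have limits:

- At the transitions described here the current is exponentially small in $L$, so few-particle rings are the natural place to look for them. Our constants are not optimized for that setting.
- We determine $T^*$ only up to a constant factor.
- We do not treat $\nu\ge1$, or long rings at $T\lesssim t^2/U$, where colour exchange becomes frequent. The last regime is the main open case.

## Appendix A. Counting colours: proof of Lemma 1

Unroll the ring onto the line. Label the particles by $i\in\mathbb Z$, with positions $q_i\le q_{i+1}$ and $q_{i+N_p}=q_i+L$. A hop to the right moves the largest label on its site, and a hop to the left the smallest. A closed path satisfies $q_i(\beta)=q_{i+W}(0)$.

At each time a colouring is an $N_p$-periodic word $\sigma_i$, in which colours sharing a site are listed in increasing order. It closes when $\sigma_i(\beta)=\sigma_{i+W}(0)$.

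A hop from a singly occupied site to an empty one leaves the word unchanged. There are at most $2\kappa$ other hops. Each permutes a block of at most $2N$ consecutive letters, whose location is fixed by $\omega$. The result is determined by the previous word and the colour that hops.

**(1)** Outside at most $4N\kappa$ residues $i$, closure requires $\sigma_{i+W}(0)=\sigma_i(0)$. The map $i\mapsto i+W$ has $d$ orbits modulo $N_p$. So the initial word is fixed by at most $d+4N\kappa$ letters. The hopping colours add at most $N^{2\kappa}$ choices.

**(2)** Give particle $i$ the colour $i\bmod N$. Particles on one site have at most $N$ consecutive labels, so their colours differ. This colouring closes when $N\mid W$.

On a hard-core path the word is constant, and it closes exactly when it has period $d$. The number of such words is $d!/(d/N)!^N$. This is the largest of at most $(d+1)^N$ multinomial coefficients whose sum is $N^d$.

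**(3)** Let $\Phi$ be the sum, modulo $N_p$, of the labels of colour 1 in one period. Closure requires $\Phi$ to change by $-Wn$. If $N\nmid W$, this lies at distance at least $n$ from $N_p\mathbb Z$. A block contains colour 1 at most twice, so it changes $\Phi$ by at most $4N$. Hence $8N\kappa\ge n$.

**(4)** The bound on $h$ is immediate. For the second bound, follow particles within each colour; those of equal colour never pass each other.

Choose $\alpha$ with $w_\alpha\ne0$. At least $N-r$ colours have zero winding, and each of their particles returns to its starting point on the line. Each such particle shares a site with colour $\alpha$ at some time. Otherwise it would stay between the same two $\alpha$-particles, forcing $w_\alpha=0$.

Consider a maximal interval on the time circle during which a site is multiply occupied. If it contains $b$ collisions out of that site, it contains $b+1$ visits, or at most $b+N$ if it is the whole circle. When one visit has colour $\alpha$, at most $b$ (or $b+N$) have other colours. Summing over these intervals gives $(N-r)n\le\kappa+Ns$. ∎

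## Appendix B. Upper bounds: proof of Lemma 2

We use an imaginary twist, as in [13]. We also use the inequality $|\mathrm{Tr}\,e^{A}|\le\mathrm{Tr}\,e^{(A+A^\dagger)/2}$, valid for any square matrix [14, Theorem IX.3.1].

**(1)** On each site let $e_j=|0\rangle\langle1|$, $\ f_j=\sum_{m=2}^N|m-1\rangle\langle m|$ and $b_j=e_j+\sqrt z\,f_j$. Let $S=\sum_jb^\dagger_{j+1}b_j$. The integral equals

$$
\mathrm{Tr}\exp\!\big(-\beta[\tfrac U2V-t'(e^gS+e^{-g}S^\dagger)]\big).
$$

It is therefore at most $\mathrm{Tr}\,e^{-\beta B}$, with $B=\frac U2V-u(S+S^\dagger)$.

The Cauchy–Schwarz inequality gives

$$
u\sqrt z\,(e^\dagger_{j\pm1}f_j+\text{h.c.})\le\tfrac U{16}f_j^\dagger f_j+\tfrac{16zu^2}{U},\qquad
f^\dagger_{j+1}f_j+\text{h.c.}\le f_j^\dagger f_j+f^\dagger_{j+1}f_{j+1}.
$$

Since $\sum_jf_j^\dagger f_j\le V$ and $zu\le U/32$,

$$
B\ge\tfrac U4V-u\sum_j(e^\dagger_{j+1}e_j+\text{h.c.})-\frac{32zu^2L}{U}.
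$$

In the operator on the right, multiply occupied sites are frozen. The other particles are free spinless fermions, by the Jordan–Wigner transformation.

With no frozen site, their energies are $\epsilon_k=-2u\cos k$, where $k\in\frac{2\pi}L(\mathbb Z+\frac{N_p-1}2)$. The lowest $N_p$ energies sum to $-2uR$, and $\mu=-2u\cos\pi\nu$ separates them from the rest. Put $\Xi=\prod_k(1+e^{-\beta(\epsilon_k-\mu)})$.

For $|k|\le\pi$ we have $|\epsilon_k-\mu|\ge cu\big||k|-\pi\nu\big|$, and these distances are odd multiples of $\pi/L$. Hence

$$
e^{-\beta\mu N_p}\,\Xi=e^{2\beta uR}\prod_k\big(1+e^{-\beta|\epsilon_k-\mu|}\big)\le e^{2\beta uR+CLT/u}.\tag{5}
$$

Freezing sites replaces the one-particle Hamiltonian by a principal submatrix. By eigenvalue interlacing, this can only decrease $\Xi$. The trace over $N'$ free particles is thus at most $e^{-\beta\mu N'}\Xi$.

Since $|\mu|\le2u$, summing over the frozen occupations multiplies (5) by at most

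$$
\Big(1+\sum_{m=2}^Ne^{2\beta um-\beta Um(m-1)/8}\Big)^L\le\exp\big(NLe^{-\beta U/8}\big).
$$

Finally $e^{-\beta U/8}\le8T/U\le8\beta u^2/U$, which proves (1).

**(2)** Suppose $\lambda\ge64\Lambda$. Part (1), with $t'=t+2T$, $z=\lambda/64$ and $g=0$, gives

$$
\int d\omega\,(t+2T)^h(\lambda/64)^\kappa e^{-\frac U2\int V}\le C^Le^x .
$$

Moreover,

$$
(t+2T)^h=t^h\theta^{-h}(2-\theta)^h,\qquad (2-\theta)^h\ge(1-\theta)(1+|W|)\ge\frac{1+|W|}{2L^4}.
$$

As $h\ge|W|L$, the bound on $Y_W(\lambda/64)$ follows.

For coloured paths, use $\Omega\le N^{N_p}\Lambda^\kappa$ and put $\lambda'=\lambda/64\Lambda\ge1$. Since $\beta U\ge\lambda$,

$$
e^{\frac U2\int V}\ge e^{\beta Us/2}\ge(\beta U/2N)^{Ns}\ge\lambda'^{Ns}.
$$

So the coloured weights, multiplied by $(1+|W|)\theta^{-h}\lambda'^{\kappa+Ns}$, sum to at most $C^Le^x$. This gives the claim, because $(64\Lambda)^{k_0}\le C^L$.

Suppose instead that $\lambda<64\Lambda$ and $T\ge t$. Then $\lambda^{k_0}\le C^L$. The sum of $(t+2T)^h$ over coloured paths is at most $2^{NL}e^{2\beta(t+2T)N_p}\le C^L$, which suffices.

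**(3)** Now let $S$ be the 0–1 matrix of right hops in the coloured model. Its row and column sums are at most $N_p$, so $\|S\|\le L$. By (1) of Section 2.1, $Z(\phi)$ is the partition function of $UV-t(e^{2\pi i\varphi/L}S+\text{h.c.})$, and we may take $|\varphi|\le\frac12$.

At $\varphi=0$ the Gibbs state is real. The Peierls–Bogoliubov inequality therefore gives

$$
\ln\frac{Z(\phi)}{Z_{\rm tot}}\ge-2\beta tL\Big(1-\cos\frac{2\pi\varphi}L\Big)\ge-\frac{\pi^2\beta t}{L}.
$$

The imaginary twist gives $\sum_WZ_We^{gWL}\le Z_{\rm tot}e^{2\beta tL(\cosh g-1)}\le Z_{\rm tot}e^{gL/2}$. The same argument applies to the colour-blind model. ∎

## Appendix C. Lower bounds: proof of Lemma 3

**A family of winding loops.** Start from the configuration $q_i=\lfloor i/\nu\rfloor$, and fix an integer $w\ge1$. Let particle $i$ enter site $j$ at time $j\nu-i$, whenever this time lies in $(0,w]$. This is a closed path of winding $w$, made of $wL$ right hops.

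Successive hops of one particle are $\nu$ apart. Particle $i$ leaves a site a time $1-\nu$ before particle $i-1$ enters it. Each hop can therefore be delayed independently, within a window of length $\delta$, and the path stays hard-core. After rescaling $[0,w+1]$ to $[0,\tau]$, these paths have total weight $[\delta t\tau/(w+1)]^{wL}$.

**(1)** Take $w=N$ and $\tau=1/(t+T)$, which gives weight $(c\theta)^{NL}$. In the remaining time, append any hard-core path of winding zero from $q$ back to $q$.

Keeping only the Fermi-sea state $\psi_0$ in the spectral sum, the appended paths have weight at least

$$
|\psi_0(q)|^2\int_{-1/2}^{1/2}e^{2(\beta-\tau)tR\cos(2\pi\varphi/L)}\,d\varphi\ \ge\ |\psi_0(q)|^2\,c^Le^x .
$$

The last step uses $\beta t\le L^2$.

The Vandermonde formula gives $|\psi_0(q)|^2\propto\prod_{k=1}^{N_p-1}\prod_{i=1}^{N_p}\sin[\pi(q_{i+k}-q_i)/L]$. For each $k$ the differences sum to $kL$. In our configuration they take at most two adjacent integer values.

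By concavity of $\ln\sin$, this configuration maximizes $|\psi_0|^2$; the argument is the one for generalized Wigner lattices [15]. Hence $|\psi_0(q)|^2\ge2^{-L}$.

**(2)** Keep the colours $2,\dots,N$ at rest on distinct sites. The other $L'=L-(N-1)n\geq\delta L$ sites form a reduced ring, on which colour 1 has filling in $[\delta/N,1-\delta]$. Distribute the resting particles so that each reduced bond carries at most $\lceil1/\delta\rceil$ of them.

On the reduced ring, use the loops above with $w=1$, $\tau=\beta$ and $\delta/N$ in place of $\delta$. Each reduced bond is crossed once, in a window of length $c\beta$.

A crossing past $k$ resting particles consists of $k+1$ actual hops. Place the first in the first half of the window. Let each later hop follow within a time $c'/(U+T)$, with $c'$ small enough that all fit in the window. The interaction factor of the crossing is then bounded below by a constant. Hence

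$$
Z_1\ge(c\beta t)^{L'}\Big(\frac{ct}{U+T}\Big)^{(N-1)n}.
$$

The claim follows from $\beta t\ge\theta$ and $1+\beta U\le5\lambda$.

**(3)** For a set $Q$ of $N_p$ allowed momenta, write $2\beta t\sum_{k\in Q}e^{ik}=x_Qe^{i\vartheta_Q}$. The hard-core partition function is $\sum_Q\exp[x_Q\cos(\vartheta_Q+2\pi\varphi/L)]$. In terms of the modified Bessel functions $\mathcal I_m$,

$$
X_W=\sum_Q\mathcal I_{WL}(x_Q)\cos(WL\vartheta_Q).
$$

The $L$ sets of consecutive momenta, which we call arcs, have $x_Q=x$ and $L\vartheta_Q\in2\pi\mathbb Z$. We show that the other sets are negligible.

Order the momenta $k_1,k_2,\dots$ by distance from $\vartheta_Q$, alternating between the two sides, and put $c_j=\cos(k_j-\vartheta_Q)$. The first $N_p$ momenta form an arc. So do the first $N_p-1$ together with $k_{N_p+1}$. Any set that is not an arc therefore satisfies

$$
x-x_Q\ge2\beta t\min\{c_{N_p-1}-c_{N_p+1},\ c_{N_p}-c_{N_p+2}\}\ge c\beta t/L\ge c/a .
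$$

Next, each $Q$ can be rotated by a multiple of $2\pi/L$ so that $|\vartheta_Q|\le\pi/L$. Since $ax=L^2/2$,

$$
\sum_Qe^{ax_Q}\le CL\sum_Qe^{ax_Q\cos\vartheta_Q}\le CLe^{ax}.
$$

The last step is (5) at inverse temperature $a\beta$. Together these bounds give $\sum_{\text{non-arcs}}e^{x_Q-x}\le CLe^{-c/a}$.

We use two facts from [16]. The ratio $\mathcal I_{j+1}(x)/\mathcal I_j(x)$ increases with $x$, and

$$
\frac{\mathcal I_{j+1}(x)}{\mathcal I_j(x)}\ge\frac{x}{j+1+\sqrt{x^2+(j+1)^2}}\ge e^{-(j+1)/x}.
$$

Also $\mathcal I_0(x_Q)\le e^{x_Q}$ and $\mathcal I_0(x)\ge ce^x/\sqrt x$. For $x\le L^4$ and $a\ln L$ small enough, it follows that

$$
X_W\ge\mathcal I_{WL}(x)\big(L-C\sqrt x\,Le^{-c/a}\big)\ge\mathcal I_{WL}(x)\ge\frac{c}{\sqrt x}\,e^{x-aW^2-aW/L}.\qquad∎
$$

## Appendix D. Log-concavity: proof of Lemma 4

We use the discrete Prékopa–Leindler inequality of Klartag and Lehec [17], in the multidimensional form of [18]. Suppose $F,G,H:\mathbb Z^m\to[0,\infty)$ satisfy

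$$
F(\eta)\,G(\eta')\le H\Big(\Big\lfloor\frac{\eta+\eta'}2\Big\rfloor\Big)\,H\Big(\Big\lceil\frac{\eta+\eta'}2\Big\rceil\Big)
$$

for all $\eta,\eta'$, with rounding in each coordinate. Then $\sum F\sum G\le(\sum H)^2$.

Divide $[0,\beta]$ into $M$ steps of length $\epsilon\le1/t$. Encode a path of winding $W$ by integer heights with $\eta(0,0)=0$ and

$$
\eta(j+L,l)=\eta(j,l)+N_p,\qquad \eta(j,l+M)=\eta(j,l)-W .
$$

Give a spatial difference $m$ the weight $e^{-\epsilon Um(m-1)/2}$ if $0\le m\le N$. Give temporal differences $0$ and $\pm1$ the weights $1$ and $\epsilon t$. All other differences have weight zero. Both weight functions are log-concave.

The transfer matrix is $1-\epsilon B_0+O(\epsilon^2)$, where $B_0$ is the colour-blind Hamiltonian. So the total weight at winding $W$ tends to $Y_W$ as $\epsilon\to0$.

Take $\eta$ and $\eta'$ with windings $W-N$ and $W+N$. Their two rounded averages have winding $W$. On each edge, the differences of these two averages have the same sum as those of $\eta$ and $\eta'$, and they differ by at most one. By log-concavity, the product of the two weights does not decrease.

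The inequality above, followed by $\epsilon\to0$, gives $Y_{W-N}Y_{W+N}\le Y_W^2$. All the $Y_{kN}$ are positive, by the loops of Appendix C. Hence $Y_{(k+1)N}/Y_{kN}$ is non-increasing in $k$. ∎
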